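\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\cX}{\check{X}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{definition}
\newtheorem{Defi}{Definition}[section]
\newtheorem{Rem}[Defi]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Defi]{Proposition}
\newtheorem{Lemma}[Defi]{Lemma}
\newtheorem{Cor}[Defi]{Corollary}
\newtheorem{Thm}[Defi]{Theorem}
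\newtheorem{Conj}[Defi]{Conjecture}
\newtheorem{Fact}[Defi]{Fact}

\title[Period matrices in closed form]{Period matrices in closed form and totally geodesic subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a family of period matrices whose entries are obtained by quadratures is Zariski dense in a totally geodesic subvariety of $\cA_g$. This extends the Ax--Lindemann theorem from algebraic to Liouvillian functions. More generally, for every subvariety of $\cA_g$ we compute the least order of the algebraic differential equations that must be solved to write down a Zariski dense family of its period matrices, in any parametrization.

For the locus of Jacobians of genus $g\ge4$ this order is $2g-1$. We also show that no non-zero Pfaffian function vanishes on the period matrices of curves, so that the Schottky problem has no solution by such functions.
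\end{abstract}
\maketitle

\section{Introduction}

Let $\cA_g$ be the moduli space of complex principally polarized abelian varieties of dimension $g$, and let $\pi:\HH_g\to\cA_g$ be its uniformization by the Siegel space. An irreducible algebraic subvariety of $\cA_g$ is \emph{totally geodesic}, or weakly special, if it is the image of a totally geodesic submanifold of $\HH_g$. It is a \emph{Shimura subvariety} if it also contains a point with complex multiplication (CM). Write $\cJ_g\subset\HH_g$ for the set of period matrices of smooth curves of genus $g$. The following expectation goes back to Coleman and Oort.

\begin{Conj}\label{conj}
If $g$ is large, then no Shimura subvariety of positive dimension lies generically in the locus $\pi(\cJ_g)$ of Jacobians.
\end{Conj}

The survey \cite{MO} describes the background. A recent preprint of Chen \cite{Chen} proves the conjecture for $g\ge1000$, and the expected range is $g\ge8$.

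In low genus, Shimura curves of Jacobians can be found by writing down their period matrices. Grushevsky and M\"oller \cite{GM} give a family of hyperelliptic period matrices of genus three whose entries are polynomials in two parameters, and find infinitely many Shimura curves in it. For a typical family of curves no such formula is known. We ask which families admit one, when transcendental functions and arbitrary changes of parameter are allowed.

We do not settle Conjecture~\ref{conj} in the range $8\le g<1000$. We do answer the question just raised, for every subvariety of $\cA_g$. The answer shows that the conjecture, stated for totally geodesic subvarieties, is equivalent to the non-existence of closed formulas for families of Jacobians.

Let $\Delta$ be a disc with coordinate $s$, let $M$ be its field of meromorphic functions, and put $D=d/ds$. We always allow $\Delta$ to be replaced by a smaller disc. By a \emph{family} we mean a holomorphic map $\tau:\Delta\to\HH_g$. If $y$ is a holomorphic map from $\Delta$ to an algebraic variety and $K\subset M$ is a subfield, then $K(y)$ is the field generated over $K$ by the affine coordinates of $y$.

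\begin{Defi}\label{def:solv}
Let $d\ge0$. A field $K\subset M$ is \emph{$d$-solvable} if there is a tower $\CC=K_0\subset K_1\subset\dots\subset K_n=K$ of $D$-stable fields in which every step is of one of two types:
\begin{itemize}
\item[(a)] $\trdeg_{K_{k-1}}K_k\le d$;
\item[(b)] $K_k=K_{k-1}(y)$, where $y$ is a holomorphic map to a connected commutative algebraic group, and $\omega(y')\in K_{k-1}$ for every invariant one-form $\omega$ on that group.
\end{itemize}
A family is \emph{$d$-solvable} if its entries lie in a $d$-solvable field.
\end{Defi}

Steps of type (b) adjoin primitives, exponentials and abelian functions of known functions. Thus all Liouvillian functions are $0$-solvable. A step of type (a) may solve any algebraic differential equation of order at most $d$, linear or not. For instance Pfaffian functions are $1$-solvable, and Painlev\'e transcendents are $2$-solvable.

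Let $Z\subset\cA_g$ be an irreducible subvariety, and let $\tZ\subset\HH_g$ be a branch of its preimage. The complex algebraic monodromy group of $Z$ has a semisimple Lie algebra $\fg\subset\mathfrak{sp}_{2g}(\CC)$, which acts on $\HH_g$ by vector fields. Call a simple ideal $\fs\subset\fg$ \emph{tangent} if all its vector fields are tangent to $\tZ$. Let $c(\fs)\ge1$ be the least codimension of a proper Lie subalgebra of $\fs$, and put
$$
d(Z):=\max\{c(\fs):\ \fs\subset\fg\text{ a simple ideal that is not tangent}\},
$$
with $d(Z)=0$ if there is no such ideal. Our main result is the following.

\begin{Thm}\label{thm:main}
There is a $d$-solvable family whose image is Zariski dense in $Z$ if and only if $d\ge d(Z)$.

In particular, the Zariski closures of the images of $0$-solvable families are exactly the totally geodesic subvarieties of $\cA_g$.
\end{Thm}

The same method gives an Ax--Schanuel inequality with all Liouvillian functions allowed as coefficients.

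\begin{Thm}\label{thm:AS}
Let $\tau$ be any family, and let $S$ be the smallest totally geodesic subvariety containing its image. Then for every $0$-solvable field $K$ we have
$$
\trdeg_K K(\tau,\pi\circ\tau)\ \ge\ \dim S .
$$
\end{Thm}

For Jacobians we obtain the following. A point of $\HH_g$ is called Hodge generic if its Mumford--Tate group is $\GSp_{2g}$.

\begin{Cor}\label{cor:jac}
Let $g\ge4$.
\begin{itemize}
\item[(i)] A non-constant family in $\cJ_g$ through a Hodge generic point is never $(2g-2)$-solvable. There are $(2g-1)$-solvable families in $\cJ_g$ that are Zariski dense in the locus of Jacobians.
\item[(ii)] There is a non-constant $0$-solvable family in $\cJ_g$ if and only if some totally geodesic subvariety of positive dimension lies generically in the locus of Jacobians. Granting \cite[Theorem~1.1]{Chen}, for $g\ge1000$ no such family passes through a CM point.
\item[(iii)] There is always a non-constant $1$-solvable family in $\cJ_g$.
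\end{itemize}
\end{Cor}

Instead of parametrizing $\cJ_g$ one can look for its equations. Let $U\subset\HH_g$ be open and connected. A \emph{chain of width $d$} on $U$ is a sequence $\CC[\tau_{ij}]=R_0\subset R_1\subset\dots\subset R_n$ of algebras of holomorphic functions on $U$, each stable under all $\partial/\partial\tau_{ij}$, such that
$$
R_k=R_{k-1}[y_1,\dots,y_d,1/h]
$$
for some $y_1,\dots,y_d$ and some nowhere vanishing $h\in R_{k-1}[y_1,\dots,y_d]$. Chains of width one include all Pfaffian chains, and they allow primitives, exponentials and simple roots of polynomials.

\begin{Thm}\label{thm:schottky}
Let $g\ge2$, and let $f$ belong to a chain of width at most $2g-2$ on $U$. If $f$ vanishes on a non-empty open subset of $\cJ_g\cap U$, then $f=0$.
\end{Thm}

\begin{Rem}
For algebraic $\tau$, the last assertion of Theorem~\ref{thm:main} is the Ax--Lindemann theorem of Pila and Tsimerman \cite{PT}. Taking an entry of $\tau$ as the parameter and $K=\CC(s)$ in Theorem~\ref{thm:AS} gives the one-variable case of the Ax--Schanuel theorem of Mok, Pila and Tsimerman \cite{MPT}. Formulas built only from algebraic functions, $\exp$ and $\log$ can also be treated by the mixed Ax--Schanuel theorem \cite{Chiu,GK}. Images of entire curves are studied by Ullmo and Yafaev \cite{UY}.

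Towers like those of Definition~\ref{def:solv} come from the irreducibility theory of differential equations. When $s$ is an algebraic function on $Z$, lower bounds for $d$ belong to the Galois theory of linear equations, see Singer \cite{Si} and Nguyen \cite{Ng}. When $s$ is the uniformizing coordinate of a modular curve, the irreducibility of modular functions is due to Nishioka \cite{Ni}; see also Casale, Freitag and Nagloo \cite{CFN}. Here $s$ need not be algebraic on either side.
\end{Rem}

\begin{Rem}
Our starting point is an idea of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}, which goes back to Ax \cite{Ax}: on the Zariski closure of a horizontal curve, a flat connection form takes its values in a constant Lie algebra. Lemmas~\ref{le:sub} and~\ref{le:full} are versions of their argument. What we add is to follow this Lie algebra along a tower, together with the construction showing that the resulting bound is always attained.
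\end{Rem}

\subsection*{Outline of the paper}
Section~\ref{sec:back} recalls the monodromy group of a subvariety and its bundle of frames. In Section~\ref{sec:der} we attach Lie subalgebras of $\fg$ to spaces of derivations, and show that they cannot lose a large simple ideal in a single step. Section~\ref{sec:nonex} deduces Theorem~\ref{thm:AS} and the lower bound in Theorem~\ref{thm:main}, and Section~\ref{sec:eq} treats equations. In Section~\ref{sec:ex} we construct families attaining the bound. The statements about Jacobians are proved in Section~\ref{sec:jac}.

\section{Background and notation}\label{sec:back}

From now on $\cA_g$ stands for $\Gamma\backslash\HH_g$, where $\Gamma\subset\Sp_{2g}(\ZZ)$ is the principal congruence subgroup of level three. This finite cover changes none of our statements, and it makes $\pi$ a covering map. We regard $\HH_g$ as an open subset of the Lagrangian Grassmannian, on which $\Sp_{2g}(\CC)$ acts. For $a\in\mathfrak{sp}_{2g}(\CC)$ we write $a\tau$ for the value at $\tau$ of the corresponding vector field. Its entries are polynomials in the $\tau_{ij}$.

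Let $Z\subset\cA_g$ be an irreducible subvariety, and let $\tZ$ be a connected component of the preimage of its smooth locus. The stabilizer $\Gamma_Z\subset\Gamma$ of $\tZ$ is the monodromy group of $Z$. Let $G$ be the identity component of its Zariski closure in $\Sp_{2g}(\CC)$, and let $\fg$ be the Lie algebra of $G$. We use the following results of Deligne \cite[\S4.2]{De2}, Andr\'e \cite[Theorem~1]{An} and Moonen \cite[\S\S3--4]{Mo}.

\begin{Fact}\label{fact}
The group $G$ is semisimple, and it is normal in the derived group of the generic Mumford--Tate group of $Z$. The manifold $\tZ$ lies in a single $G$-orbit $\cX$ in the Lagrangian Grassmannian. This orbit is a flag variety of $G$, and its dimension is that of the smallest totally geodesic subvariety containing $Z$.
\end{Fact}

In particular $Z$ is totally geodesic if and only if $\tZ$ is open in $\cX$. This happens exactly when every simple ideal of $\fg$ is tangent, that is, when $d(Z)=0$. So the second assertion of Theorem~\ref{thm:main} is the case $d=0$ of the first.

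Put $\Gamma_0=\Gamma_Z\cap G$, a Zariski dense subgroup of $G$. Then $Y=\Gamma_0\backslash\tZ$ is a finite \'etale cover of the smooth locus of $Z$. Let $\Gamma_0$ act diagonally from the left on $\tZ\times G$, and form the principal $G$-bundle
$$
\pr:P=\Gamma_0\backslash(\tZ\times G)\longrightarrow Y.
$$
It carries a $\fg$-valued one-form $\theta$ and a map $\rho:P\to\cX$, given at $[\tau,h]$ by
$$
\theta=h^{-1}dh,\qquad \rho[\tau,h]=h^{-1}\tau .
$$

\begin{Lemma}
The bundle $P$, the form $\theta$ and the map $\rho$ are algebraic.
\end{Lemma}

\begin{proof}
With $\Sp_{2g}(\CC)$ in place of $G$, the same construction gives the bundle of symplectic frames of the first de Rham cohomology of the abelian scheme over $Y$. There $\theta$ is the form of the Gauss--Manin connection, and $\rho$ is the Hodge filtration written in the given frame. All of these are algebraic.

Since $G$ is reductive, it is the stabilizer of finitely many tensors. These are invariant under $\Gamma_0$, so they define flat sections over $Y$. The sections are algebraic because the Gauss--Manin connection has regular singularities \cite{De1}. Now $P$ is the closed subvariety of frames in which these sections have the prescribed coordinates.
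\end{proof}

The tangent space of $P$ at $[\tau,h]$ is $T_\tau\tZ\oplus\fg$, and
\begin{equation}\label{eq:drho}
d\pr(v,a)=v,\qquad \theta(v,a)=a,\qquad d\rho(v,a)=h^{-1}_*\bigl(v-(\operatorname{Ad}_h a)\tau\bigr).
\end{equation}

We will also need the following description of the numbers $c(\fs)$.

\begin{Lemma}\label{le:c}
A simple complex Lie algebra $\fs$ has a parabolic subalgebra of codimension $c(\fs)$. In particular $c(\mathfrak{sp}_{2g})=2g-1$.
\end{Lemma}

\begin{proof}
The subalgebras of codimension $c(\fs)$ are non-zero and form a projective variety, so one of them, say $\fh$, is fixed by a Borel subgroup. Its normalizer is parabolic, and it is proper since $\fs$ is simple. By maximality it equals $\fh$.

The maximal parabolic subgroups of $\Sp_{2g}$ are the stabilizers of isotropic subspaces of dimension $k=1,\dots,g$. Their codimension $k(2g-k)-k(k-1)/2$ is concave in $k$. It equals $2g-1$ for $k=1$, and $g(g+1)/2\ge2g-1$ for $k=g$.
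\end{proof}

\section{Derivations along a family of period matrices}\label{sec:der}

Fix a family $\tau$, and let $Z$ be the Zariski closure of its image. After shrinking $\Delta$ we may assume that $\tau(\Delta)\subset\tZ$. Put
$$
p(s)=[\tau(s),1]\in P,\qquad z=\pr\circ\, p .
$$
Then $\rho\circ p=\tau$ and $p^*\theta=0$, and the image of $z$ is Zariski dense in $Y$.

Let $\cD=\Der_\CC(M)$ be the $M$-vector space of all $\CC$-linear derivations of the abstract field $M$. No continuity is required. Let $y$ be a holomorphic map from $\Delta$ to a smooth algebraic variety. Then each $\xi\in\cD$ defines a meromorphic vector field $\xi(y)$ along $y$, characterized by
$$
df(\xi(y))=\xi(f\circ y)
$$
for all regular functions $f$ on Zariski open sets meeting $y(\Delta)$. This construction commutes with algebraic morphisms. We have $D(y)=y'$, and $\xi(y)=0$ if and only if $\xi$ vanishes on $\CC(y)$. For an algebraic one-form $\omega$ we abbreviate $\omega(\xi(y))$ to $\omega(\xi)$. Cartan's formula
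\begin{equation}\label{eq:cartan}
d\omega(\xi,\eta)=\xi\,\omega(\eta)-\eta\,\omega(\xi)-\omega([\xi,\eta])
\end{equation}
holds, as one checks on forms $f_1\,df_2$.

Taking $y=p$ gives an $M$-linear map $\theta:\cD\to\fg\otimes M$ with $\theta(D)=0$. The Maurer--Cartan equation and \eqref{eq:cartan} yield
\begin{equation}\label{eq:MC}
\theta([\xi,\eta])=\xi\,\theta(\eta)-\eta\,\theta(\xi)+[\theta(\xi),\theta(\eta)],
\end{equation}
and in particular
\begin{equation}\label{eq:D}
\theta([D,\xi])=D\,\theta(\xi).
\end{equation}
Moreover \eqref{eq:drho} gives
\begin{equation}\label{eq:basic}
\xi(\tau)=\xi(z)-\theta(\xi)\tau,\qquad\text{where $\xi(z)$ is tangent to $\tZ$.}
\end{equation}

Call an $M$-subspace $\cE\subset\cD$ \emph{admissible} if $[\cE,\cE]\subset\cE$ and $[D,\cE]\subset\cE$.

\begin{Lemma}\label{le:sub}
If $\cE$ is admissible, then $\theta(\cE)=\fh(\cE)\otimes M$ for a complex Lie subalgebra $\fh(\cE)\subset\fg$.
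\end{Lemma}

\begin{proof}
A $D$-stable $M$-subspace of $M^N$ is spanned by constant vectors. Indeed, take its basis in reduced row echelon form. The derivative of a basis vector lies in the subspace and has all its pivot coordinates equal to zero, so it vanishes.

By \eqref{eq:D} this applies to $\theta(\cE)$. Given $a,b\in\fh(\cE)$, choose $\xi,\eta\in\cE$ with $\theta(\xi)=a$ and $\theta(\eta)=b$. As $a$ and $b$ are constant, \eqref{eq:MC} gives $[a,b]=\theta([\xi,\eta])\in\fh(\cE)$.
\end{proof}

\begin{Lemma}\label{le:full}
We have $\fh(\cD)=\fg$.
\end{Lemma}

\begin{proof}
Put $\fh=\fh(\cD)$, and let $H\subset G$ be the corresponding connected Lie subgroup. Let $V$ be the smooth locus of the Zariski closure of $p(\Delta)$ in $P$. It is irreducible, with function field $\CC(p)\subset M$. A rational vector field on $V$ is a derivation of $\CC(p)$, and so it extends to an element of $\cD$. Hence $\theta|_V$ takes its values in $\fh$.

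Let $\widetilde V$ be a connected component of the preimage of $V$ in $\tZ\times G$, and let $\Gamma_1\subset\Gamma_0$ be its stabilizer. The morphism $V\to Y$ of smooth varieties is dominant, so the image of $\pi_1(V)$ has finite index in $\pi_1(Y)$. Therefore $\Gamma_1$ has finite index in $\Gamma_0$, and it is Zariski dense in the connected group $G$.

The projection $\widetilde V\to G$ is tangent to the foliation by left cosets of $H$. Its image therefore lies in one coset $h_0H$. This image is stable under left multiplication by $\Gamma_1$, so $h_0^{-1}\Gamma_1h_0\subset H$. Thus $H$ is Zariski dense. Since $H$ normalizes $\fh$, it follows that $\fh$ is an ideal. An ideal of a semisimple Lie algebra is the Lie algebra of an algebraic subgroup. So $H$ is Zariski closed, and $H=G$.
\end{proof}

The next lemma is the main step.

\begin{Lemma}\label{le:step}
Let $\cE'\subset\cE$ be admissible, and let $\fs$ be a simple ideal of $\fg$ contained in $\fh(\cE)$. Then $\fs\subset\fh(\cE')$ in each of the following cases:
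\begin{itemize}
\item[(a)] $\dim_M\cE/\cE'<c(\fs)$;
\item[(b)] $\cE'$ is the kernel of an $M$-linear map $\omega:\cE\to M^m$ such that
$$
\omega([\xi,\eta])=\xi\,\omega(\eta)-\eta\,\omega(\xi),\qquad \omega([D,\xi])=D\,\omega(\xi)
$$
for all $\xi,\eta\in\cE$.
\end{itemize}
\end{Lemma}

\begin{proof}
In case (a), the codimension of $\fh(\cE')$ in $\fh(\cE)$ is less than $c(\fs)$. So is the codimension of the subalgebra $\fs\cap\fh(\cE')$ in $\fs$. This subalgebra is therefore all of $\fs$.

In case (b), the image of $(\theta,\omega):\cE\to(\fg\oplus\CC^m)\otimes M$ is $D$-stable, so it is spanned by constant vectors. Given $a,b\in\fs$, we can thus choose $\xi,\eta\in\cE$ with $\theta(\xi)=a$ and $\theta(\eta)=b$, and with $\omega(\xi)$ and $\omega(\eta)$ constant. Then $\omega([\xi,\eta])=0$, so $[\xi,\eta]\in\cE'$. By \eqref{eq:MC} we get $[a,b]\in\fh(\cE')$. Since $\fs=[\fs,\fs]$, we are done.
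\end{proof}

If $K\subset M$ is a $D$-stable field containing $\CC$, then the space $\Der_K(M)$ of derivations vanishing on $K$ is admissible.

\begin{Prop}\label{prop:key}
If $K$ is $d$-solvable, then $\fh(\Der_K(M))$ contains every simple ideal $\fs\subset\fg$ with $c(\fs)>d$.
\end{Prop}

\begin{proof}
Take a tower as in Definition~\ref{def:solv} and put $\cE_k=\Der_{K_k}(M)$. We show by induction that $\fs\subset\fh(\cE_k)$. For $k=0$ this is Lemma~\ref{le:full}.

For a step of type (a), a derivation in $\cE_{k-1}$ lies in $\cE_k$ as soon as it vanishes on a transcendence basis of $K_k$ over $K_{k-1}$. Hence $\dim_M\cE_{k-1}/\cE_k\le d$, and Lemma~\ref{le:step}(a) applies.

For a step of type (b), let $\omega=(\omega_1,\dots,\omega_m)$ be a basis of the invariant one-forms of the group, evaluated along $y$. Its kernel on $\cE_{k-1}$ consists of the $\xi$ with $\xi(y)=0$, so it equals $\cE_k$. The forms are closed because the group is commutative. Also $\xi\,\omega(D)=0$ for $\xi\in\cE_{k-1}$, because $\omega(D)$ has entries in $K_{k-1}$. Thus \eqref{eq:cartan} gives both identities required in Lemma~\ref{le:step}(b).
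\end{proof}

\section{Non-existence of solvable families}\label{sec:nonex}

We keep the notation of Section~\ref{sec:der}.

\begin{proof}[Proof of Theorem~\ref{thm:AS}]
Put $F=K(\tau,\pi\circ\tau)$, and consider the $M$-linear map $\xi\mapsto\theta(\xi)\tau$ on $\Der_K(M)$. Proposition~\ref{prop:key} with $d=0$ gives $\theta(\Der_K(M))=\fg\otimes M$. So the rank of this map is $\dim\cX$, which equals $\dim S$ by Fact~\ref{fact}.

If $\xi$ vanishes on $F$, then $\xi(\tau)=0$. Also $\xi(z)=0$, because $\CC(z)$ is algebraic over $\CC(\pi\circ\tau)$. By \eqref{eq:basic} our map thus vanishes on $\Der_F(M)$. This subspace has codimension at most $\trdeg_KF$ in $\Der_K(M)$, and the inequality follows.
\end{proof}

\begin{Prop}\label{prop:lower}
If $\tau$ is $d$-solvable, then $d\ge d(Z)$.
\end{Prop}

\begin{proof}
Let $K$ be a $d$-solvable field containing the entries of $\tau$, and let $\fs$ be a simple ideal with $c(\fs)>d$. We must show that $\fs$ is tangent.

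For $a\in\fs$, Proposition~\ref{prop:key} provides $\xi\in\Der_K(M)$ with $\theta(\xi)=a$. Since $\xi(\tau)=0$, equation \eqref{eq:basic} reads $a\tau=\xi(z)$. So the vector fields of $\fs$ are tangent to $\tZ$ at the points $\tau(s)$.

It remains to pass from these points to all of $\tZ$. By \eqref{eq:drho}, the map $d\rho$ is injective on $\ker\theta$, so $d\rho(\ker\theta)$ is an algebraic subbundle of $\rho^*T\cX$. The set of points of $P$ at which $d\rho(0,a)$ lies in this subbundle for all $a\in\fs$ is Zariski closed. As $\fs$ is an ideal, \eqref{eq:drho} shows that $[\tau_0,h]$ belongs to this set exactly when $\fs\tau_0\subset T_{\tau_0}\tZ$. The set is therefore the preimage of a Zariski closed subset of $Y$. That subset contains $z(\Delta)$, so it is all of $Y$.
\end{proof}

\section{Non-existence of solvable equations}\label{sec:eq}

We first record a way of filling out a chart with a single curve.

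\begin{Lemma}\label{le:dense}
Let $B\subset\CC^m$ be a polydisc centered at the origin, and let $\lambda_1,\dots,\lambda_m\in\RR$ be linearly independent over $\QQ$. For small $\varepsilon>0$ put
$$
w(s)=\varepsilon\,(e^{i\lambda_1s},\dots,e^{i\lambda_ms}).
$$
If a holomorphic function on $B$ vanishes at $w(s)$ for all $s$ near $0$, then it is zero.
\end{Lemma}

\begin{proof}
The map $w$ sends a strip around the real axis into $B$, so the function vanishes on $w(\RR)$. By Kronecker's theorem it vanishes on the torus $|w_1|=\dots=|w_m|=\varepsilon$. Cauchy's formula then shows that it is zero.
\end{proof}

Apply this to a chart of $\tZ$ that is small enough to map into an affine open subset of $Z$. We see that the resulting family is Zariski dense in $Z$.

\begin{Prop}\label{prop:eq}
Suppose that $c(\fs)>d$ for every simple ideal $\fs\subset\fg$. Let $R_0\subset\dots\subset R_n$ be a chain of width $d$ on $U$. If $f\in R_n$ vanishes on a non-empty open subset of $\tZ\cap U$, then $f$ vanishes on a non-empty open subset of $\cX\cap U$.
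\end{Prop}

\begin{proof}
Choose a small chart $B\subset\tZ\cap U$ on which $f$ vanishes, and let $\tau$ be the family in $B$ given by Lemma~\ref{le:dense}. It is Zariski dense in $Z$, so Section~\ref{sec:der} applies to it. Number the coordinates of $\HH_g$ as $\tau_\alpha$, with partial derivatives $\partial_\alpha$. Let $\cE_k$ be the space of those $\xi\in\cD$ that obey the chain rule on $R_k$:
\begin{equation}\label{eq:chain}
\xi(r\circ\tau)=\sum_\alpha(\partial_\alpha r\circ\tau)\,\xi(\tau_\alpha)\qquad\text{for all }r\in R_k .
\end{equation}
Then $\cE_0=\cD$, and $D\in\cE_k$ for all $k$. Since $R_k$ is stable under the $\partial_\alpha$, for $\xi,\eta\in\cE_k$ we have
$$
\xi\eta(r\circ\tau)=\sum_{\alpha,\beta}(\partial_\beta\partial_\alpha r\circ\tau)\,\xi(\tau_\beta)\eta(\tau_\alpha)+\sum_\alpha(\partial_\alpha r\circ\tau)\,\xi\eta(\tau_\alpha).
$$
The first sum is symmetric in $\xi$ and $\eta$, so $[\xi,\eta]\in\cE_k$. Hence $\cE_k$ is admissible.

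Both sides of \eqref{eq:chain} are derivations $R_k\to M$ as functions of $r$. So an element of $\cE_{k-1}$ lies in $\cE_k$ once \eqref{eq:chain} holds for the generators $y_1,\dots,y_d$. Thus $\dim_M\cE_{k-1}/\cE_k\le d$. Lemmas~\ref{le:full} and~\ref{le:step}(a) now give $\fh(\cE_n)=\fg$.

Let $I\subset R_n$ be the ideal of functions vanishing on $B$. Take $r\in I$ and $a\in\fg$, and choose $\xi\in\cE_n$ with $\theta(\xi)=a$. By \eqref{eq:chain} and \eqref{eq:basic},
$$
0=dr(\xi(\tau))=dr(\xi(z))-dr(a\tau)=-dr(a\tau),
$$
because $\xi(z)$ is tangent to $B$. So the derivative of $r$ along the vector field $a$ vanishes on the family $\tau$, and hence on $B$ by Lemma~\ref{le:dense}. This derivative lies in $R_n$, as the vector field has polynomial coefficients. Therefore $I$ is stable under $\fg$.

It follows that all iterated derivatives of $f$ along $\fg$ vanish on $B$. These vector fields span the tangent spaces of $\cX$, so the Taylor series of $f|_{\cX}$ vanishes at every point of $B$.
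\end{proof}

\section{Examples of solvable families}\label{sec:ex}

The following construction, together with Proposition~\ref{prop:lower}, completes the proof of Theorem~\ref{thm:main}.

\begin{Prop}
Every irreducible subvariety $Z\subset\cA_g$ is the Zariski closure of the image of a $d(Z)$-solvable family.
\end{Prop}

\begin{proof}
Write $\fg=\fg_1\oplus\fg_2$, where $\fg_1$ is the sum of the tangent simple ideals. The flag variety splits accordingly as $\cX=\cX_1\times\cX_2$, and we write $\nu$ for the projection to $\cX_2$. The directions of $\cX_1$ are tangent to $\tZ$. So near any of its points $\tZ$ is a product $U_1\times N$, where $U_1$ is open in $\cX_1$ and $N$ is a submanifold of $\cX_2$.

By inverting \'etale coordinates on $\cX_1$ we obtain a local parametrization $\varphi_1$ of $U_1$ by algebraic functions. Next choose \'etale coordinates on $Y$ in which a coordinate subspace is complementary to the directions of $\cX_1$. Inverting them on this subspace gives a map $\varphi_2$ from a polydisc to $\tZ$. Its projection to $Y$ is given by algebraic functions, and $\nu\circ\varphi_2$ is a local parametrization of $N$. Thus $(\varphi_1,\nu\circ\varphi_2)$ is a chart of $\tZ$. Split the curve of Lemma~\ref{le:dense} into two blocks $w=(w_1,w_2)$ accordingly, and put
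$$
\tau(s)=\bigl(\varphi_1(w_1(s)),\ \nu\varphi_2(w_2(s))\bigr).
$$
This family is Zariski dense in $Z$. Its entries are rational functions of its two components, so it suffices to show that the coordinates of both components lie in a $d(Z)$-solvable field.

Let $q(s)=[\varphi_2(w_2(s)),1]\in P$ and $x=\pr\circ\, q$. The coordinates of $\varphi_1\circ w_1$ and of $x$ are algebraic over $\CC(w)$. They therefore lie in a $0$-solvable field $K$. It remains to treat the second component $\nu\circ\rho\circ q$.

Let $\fs$ be a simple ideal of $\fg_2$. By Lemma~\ref{le:c} there is a parabolic subgroup $Q\subset G$ of codimension $c(\fs)\le d(Z)$ which contains all the other simple factors of $G$. The connection $\theta$ induces an algebraic connection on the bundle $P/Q\to Y$, and the image $qQ$ of $q$ is a horizontal lift of $x$. Hence the derivatives of the coordinates of $qQ$ are rational functions of these coordinates and of those of $x'$. So adjoining $qQ$ to a $D$-stable field containing $K$ gives a $D$-stable field. The transcendence degree of this extension is at most $\dim G/Q\le d(Z)$. The same holds for every conjugate of $Q$.

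Let $G'$ be the intersection of all conjugates of these groups $Q$, as $\fs$ runs over the simple ideals of $\fg_2$. It is the intersection of finitely many of them, say $Q_1,\dots,Q_l$, and the field $K'=K(qQ_1,\dots,qQ_l)$ is $d(Z)$-solvable. The morphism $P/G'\to\prod_jP/Q_j$ is injective, so the coordinates of $qG'$ are algebraic over $K'$.

Finally, $G'$ is normal in $G$ and has Lie algebra $\fg_1$. Its image in the adjoint group of $\fg_2$ is finite and normal, hence trivial, so $G'$ acts trivially on $\cX_2$. Thus $\nu\circ\rho$ factors through $P/G'$, and the coordinates of $\nu\circ\rho\circ q$ are algebraic over $K'$.
\end{proof}

\section{The locus of Jacobians}\label{sec:jac}

Let $T_g$ be the closure of the locus of Jacobians. The mapping class group surjects onto $\Sp_{2g}(\ZZ)$, so for $Z=T_g$ we have $\fg=\mathfrak{sp}_{2g}$, and $\cX$ is the whole Lagrangian Grassmannian.

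\begin{proof}[Proof of Theorem~\ref{thm:schottky}]
A non-empty open subset of $\cJ_g\cap U$ contains a non-empty open subset of a branch of $T_g$. By Lemma~\ref{le:c} and Proposition~\ref{prop:eq}, the function $f$ vanishes on a non-empty open subset of $U$. Since $U$ is connected, $f=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jac}]
(i) Let $Z\subset T_g$ be the Zariski closure of a non-constant family through a Hodge generic point. Its generic Mumford--Tate group is $\GSp_{2g}$. By Fact~\ref{fact} the group $G$ is normal in $\Sp_{2g}$, and it is non-trivial since $\dim Z>0$. Hence $\fg=\mathfrak{sp}_{2g}$. For $g\ge4$ we have $\dim Z\le3g-3<\dim\cA_g$, so $\fg$ is not tangent and $d(Z)=2g-1$. For the same reason $d(T_g)=2g-1$. Both claims now follow from Theorem~\ref{thm:main}. Here and below we use that the Jacobians of smooth curves form a Zariski open subset of $T_g$. A family in $T_g$ that meets this subset lies in it after shrinking $\Delta$.

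(ii) The equivalence is the case $d=0$ of Theorem~\ref{thm:main}. If a non-constant $0$-solvable family in $\cJ_g$ passes through a CM point, then its Zariski closure is a Shimura subvariety of positive dimension lying generically in the locus of Jacobians. The statement of \cite[Theorem~1.1]{Chen} is that no such subvariety exists for $g\ge1000$. This is our only use of that preprint.

(iii) Consider the curves of genus $g$ given by
$$
y^2=x^{2g+2}+t\,x^{g+1}+1,\qquad t\ne\pm2 .
$$
At $t=2$ they degenerate to two rational curves meeting in $g+1$ nodes, so their Jacobians trace out a curve $Z\subset T_g$. The group $\mu_{g+1}\times\mu_2$ acts on each of them. The quotient is the line with coordinate $x^{g+1}$, and there are at most four branch points. Hence every character of the group occurs in $H^1$ with multiplicity at most two. The monodromy preserves the eigenspaces, so $\fg$ embeds in a sum of copies of $\mathfrak{sl}_2$. All its simple ideals are therefore isomorphic to $\mathfrak{sl}_2$, and $c(\mathfrak{sl}_2)=1$. Thus $d(Z)\le1$, and Theorem~\ref{thm:main} gives the required family.
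\end{proof}

\end{document}
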